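\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Knn}{\mathcal K_{nn}}
\newcommand{\mg}[3]{\langle #1\to #2\rangle^{#3}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ba}{\bar a}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}

\title{Belief propagation solves the random assignment problem exactly\\ in a sublinear number of iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
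Salez and Shah (2009) showed that, on the complete $n\times n$ bipartite graph with i.i.d.\ edge weights, a bounded number of iterations of min-sum Belief Propagation (BP) recovers all but a small fraction of the optimal assignment. We study the number of iterations needed to recover all of it. The known upper bounds are of order $n^2$ or larger. We prove that $n^{0.99}$ iterations suffice with high probability, for a class of distributions that includes the uniform and the exponential. The same holds after discarding all but $O(n\log^2n)$ edges. Consequently BP finds the exact optimum in time $O(n^2)$, which is linear in the size of the input. In the other direction, we prove for exponential weights that $o(\sqrt n/\log n)$ iterations do not suffice. The upper bound follows BP for polynomially many steps, far beyond the range of local weak convergence, and shows that every message on the optimal matching becomes nearly consistent with an optimal dual solution. The lower bound is a volume argument.
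\end{abstract}

\section{Introduction.}
An instance of the assignment problem is a weighting $(w_{ij})$ of the edges of the complete bipartite graph $\Knn$, and its solution $\pi^*$ is the perfect matching of least total weight. In the random assignment problem the weights are i.i.d. Belief Propagation (BP) is a simple message-passing rule which settles on $\pi^*$ whenever $\pi^*$ is unique. This paper is about how long it takes to settle, as a function of $n$.

\subsection{Related Work.}
M\'ezard and Parisi \cite{MP} predicted the limiting optimal cost $\zeta(2)$ by methods of statistical physics, and Aldous \cite{Aldous} proved it. For exponential weights of mean one, the expected cost is exactly $\sum_{k\le n}k^{-2}$ \cite{LW,NPS}. Mordant \cite{Mordant} recently obtained a central limit theorem, starting from the exact law of the optimal dual variables.

Bayati, Shah and Sharma \cite{BSS} proved that BP reaches $\pi^*$ within $O(nw_{\max}/\varepsilon)$ iterations, where $\varepsilon$ is the gap between the two best matchings; see \cite{BBCZ,SMW} for general graphs. Holldack \cite{Holldack} showed that this is tight in the worst case. Salez and Shah \cite{SS} report that the bound is of order $n^2$ on random instances, and they ask for the typical rate of convergence. Their theorem treats approximate convergence: a fraction $1-\epsilon$ of the vertices is correctly matched after a number of steps that depends on $\epsilon$ only. Its proof goes through the local limit of $\Knn$, and so gives no information about the last errors. Brunsch, Cornelissen, Manthey and R\"oglin \cite{BCMR} studied exact convergence under smoothed analysis. On $\Knn$ they bound the probability of needing $t$ iterations by $O(n^3/t)$. They also prove lower bounds on this tail, which show that the expected number of iterations is infinite. We know of no earlier lower bound for i.i.d.\ weights that grows with $n$ and holds with high probability.

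Among classical algorithms, that of Edmonds and Karp \cite{EK} takes time $O(n^3)$, and that of Karp \cite{Karp} takes expected time $O(n^2\log n)$ on random instances. Discarding heavy edges is a known way to speed up random instances \cite{SSW}, and it can be combined with fast flow algorithms \cite{Chen}. Our subject is what BP itself achieves.

\subsection{Our contribution.}
We show that, with high probability, the time $\tau$ at which BP settles on $\pi^*$ satisfies
\[
n^{1/2-o(1)}\le\tau\le n^{0.99}.
\]
Thus exact convergence takes a polynomial but sublinear number of iterations. Sublinearity has an algorithmic consequence. After heavy edges are discarded, an iteration costs $O(n\log^2n)$, so the whole run costs less than reading the input. The asymptotic optimality that \cite{SS} established for approximate solutions therefore holds for the exact solution too.

Linear time is a real barrier here. There are initial messages of moderate size from which BP outputs a wrong matching for $n^{1-o(1)}$ steps (Remark \ref{rm:init}). So the upper bound cannot come from an estimate that is uniform in such initial conditions, and it has to use the randomness of the whole trajectory.

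We do not determine the exponent of $\tau$. We conjecture that it is $1/2$, and we have not optimized the value $0.99$.

\section{Result and organization.}

\subsection{BP algorithm.}
We use the algorithm of \cite{SS}. On a graph $G$ with edge weights $w(x,y)$, each vertex $x$ sends a message to each neighbor $y$ and makes a decision $\pi^k(x)$:
\begin{align*}
\mg xy0&=0,\\
\mg xy{k+1}&=\min_{y'\sim x,\;y'\ne y}\big\{w(x,y')-\mg{y'}xk\big\},\\
\pi^k(x)&=\argmin_{y\sim x}\big\{w(x,y)-\mg yxk\big\}.
\end{align*}
Ties are broken arbitrarily. The \emph{convergence time} $\tau(G)$ is the least $k$ such that $\pi^l(x)=\pi^*(x)$ for all vertices $x$ and all $l\ge k$.

\subsection{Result.}
We assume that the weights are i.i.d.\ and nonnegative, and that
\begin{itemize}
\item[A.] near $0$ they have a density $\varphi$ with $\varphi(0)>0$ and $\varphi(t)=\varphi(0)+O(t)$.
\end{itemize}
We multiply all weights by $n\varphi(0)$, which changes no decision. Let $\Knn^\flat$ be the subgraph formed by the edges whose rescaled weight is at most $5\log^2n$. We write w.h.p.\ for ``with probability tending to one''.

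\begin{theorem}\label{tm:upper}
Under assumption A, w.h.p.\ $\Knn$ and $\Knn^\flat$ have the same unique optimal matching, and
\[
\tau(\Knn)\le n^{0.99},\qquad \tau(\Knn^\flat)\le n^{0.99}.
\]
\end{theorem}

An iteration only requires the two smallest values of $w(x,y)-\mg yxk$ at each vertex $x$, so its cost is linear in the number of edges. Since $\Knn^\flat$ has $O(n\log^2n)$ edges w.h.p., we obtain the following.

\begin{corollary}
Under assumption A, BP on $\Knn^\flat$ finds the exact optimum w.h.p.\ in $O(n^2)$ operations. Only $o(n^2)$ of them come after the input has been read.
\end{corollary}

\begin{theorem}\label{tm:lower}
For exponential weights, if $k_n=o(\sqrt n/\log n)$ then $\PP(\tau(\Knn)\le k_n)\to0$.
\end{theorem}

\subsection{Organization.}
Section \ref{sec:prelim} expresses BP in terms of an optimal dual solution. This yields a quantity, the \emph{defect}, which never increases over two steps and whose negativity certifies that decisions are correct. Theorem \ref{tm:upper} is then proved in three steps.
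\begin{enumerate}
\item Section \ref{sec:step1} follows the empirical law of the messages for polynomially many iterations. The estimates are strong enough to hold after the deletion of \emph{any} small set of vertices.
\item Section \ref{sec:step2} passes from typical messages to all messages. A large defect can only be transmitted along a long path of nearly tight edges, and we show that every such path has a side edge that interrupts the transmission. This brings the defect down to $O(n^{-3/280})$.
\item Section \ref{sec:step3} shows that the defect then decreases by at least $1/(n\log n)$ per iteration.
\end{enumerate}
Theorem \ref{tm:lower} is proved in Section \ref{sec:lower}, which uses only Section \ref{sec:prelim}.

\section{Preliminaries.}\label{sec:prelim}
Except at the end of Section \ref{sec:step3}, the rescaled weights are exponential with mean $n$. The vertices are rows $i$ and columns $\bj$, with $1\le i,j\le n$, and $w_{ij}=w(i,\bj)$. We put
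\[
b=\log^2n,\qquad z=(\log\log n)^2 .
\]
The letters $c,C$ denote positive absolute constants, $n$ is large, and we ignore rounding to integers.

\subsection{Two properties of BP.}
First, by induction on $k$:
\begin{equation}\label{eq:lip}
\text{if each weight changes by at most $t$, each step-$k$ message changes by at most $kt$.}
\end{equation}
Next, define the \emph{value} of a vertex by $Z^0_x=0$ and
\[
Z_x^k=\min_{y\sim x}\big\{w(x,y)-\mg yx{k-1}\big\}.
\]
Let $G-Y$ be the graph obtained from $G$ by deleting a set $Y$ of rows. By induction on $k$, this deletion can only lower the messages sent by rows and raise those sent by columns. Hence, for every column $\bj$ and every $y\in Y$,
\begin{equation}\label{eq:del}
Z^k_{\bj}(G)\le Z^k_{\bj}(G-Y),\qquad \mg{\bj}yk_G\le Z^k_{\bj}(G-Y).
\end{equation}
The same is true with rows and columns exchanged.

\subsection{Optimal potentials.}
Rename the columns so that $\pi^*(i)=\bi$. In the complete directed graph on $\{1,\dots,n\}$, give the arc $i\to j$ the value $w_{ij}-w_{jj}$. The total value of a cycle is the price of switching $\pi^*$ along it, so it is positive. Let $u_i$ be the least total value of a path from $i$ to $1$. For $i\ne1$, let $f(i)$ be the second vertex of this almost surely unique path. Set
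\[
v_i=w_{ii}-u_i,\qquad r_{ij}=w_{ij}-u_i-v_j .
\]
Then $r_{ij}\ge0$ and $r_{ii}=r_{if(i)}=0$. The arcs $i\to f(i)$ form a tree. We call the other arcs \emph{free}, and a path without free arcs a \emph{tree path}. The \emph{length} of a walk is its number of arcs, and its \emph{cost} is the sum of the $r_{ij}$ along it. Finally, we add a constant to $u$ and subtract it from $v$, so that the $n$-th largest of the $2n$ numbers $v_j,-u_i$ is $0$. Let $\F=\sigma(f,u,v)$.

The next two lemmas are proved in Appendix \ref{app:dual}. Conditioning on an optimal basis goes back to \cite{DFM}. The change of variables behind the lemmas is the one used by Mordant \cite{Mordant} for uniform weights.

\begin{lemma}\label{lm:free}
Given $\F$, the weights of the free arcs are independent, and $w_{ij}=(u_i+v_j)^++\xi_{ij}$ with $\xi_{ij}$ exponential of mean $n$. For $q\ge1$, the expected number of cycles with $q$ free arcs, length at most $\ell$ and cost at most $\sigma$ is at most $\binom\ell q\sigma^q/q!$. For simple paths of length $\ell$, the same bound holds with an extra factor $n$.
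\end{lemma}

\begin{lemma}\label{lm:regular}
W.h.p.\ all the $u_i,v_j$ lie in $[-b,b]$, and all but $o(n)$ of them lie in $[-z,z]$. Moreover, w.h.p.\ every tree path with $T=n^{1/20}$ vertices has at most $T/20$ vertices $j$ with $u_j<-z$ or $v_j<-z$.
\end{lemma}

\subsection{Reduced messages.}
Put $a_i^k=\mg i\bi k-u_i$ and $\ba_i^k=\mg\bi ik-v_i$. Two applications of the update rule give
\begin{align}
a_i^{k+2}&=\min_{j\ne i}\Big\{r_{ij}+\max_{y\ne i}\big(\mg y\bj k-w_{yj}+v_j\big)\Big\},\label{eq:a}\\
\ba_j^{k+2}&=\min_{i\ne j}\Big\{r_{ij}+\max_{y\ne j}\big(\mg{\bar y}ik-w_{iy}+u_i\big)\Big\}.\label{eq:abar}
\end{align}
The term $y=j$ in \eqref{eq:a} equals $a_j^k$, and the term $y=i$ in \eqref{eq:abar} equals $\ba_i^k$. Therefore
\begin{equation}\label{eq:drift}
\min_ia_i^{k+2}\ge\min_ia_i^k+\min_{i\ne j}r_{ij},\qquad\text{and likewise for }\ba .
\end{equation}
The decision rule reads
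\begin{equation}\label{eq:decision}
a_i^{k+1}+\ba_i^k>0\ \Longrightarrow\ \pi^k(i)=\bi\ \Longrightarrow\ a_i^{k+1}+\ba_i^k\ge0 ,
\end{equation}
and for the column $\bi$ the roles of $a$ and $\ba$ are exchanged. The \emph{defect} at step $k$ is
\[
\mathrm{def}_k=-\min_ia_i^k-\min_i\ba_i^{k-1}.
\]
Formulas \eqref{eq:a}--\eqref{eq:decision} use only the relations $u_i+v_i=w_{ii}$. They also hold in any subgraph of minimum degree at least two that contains the matching.

\section{First step: typical messages over polynomial times.}\label{sec:step1}
Let $G=\Knn$ and $N=n^{1/280}$. The following parameters are fixed until the end of Section \ref{sec:step3}.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\eta=N^{-3}$&target defect&$h=N^{12}$&number of deleted vertices\\
$\delta=N^{-10}$&density of useful vertices&$p=N^{185}$&sample size\\
$T=N^{14}$&path length&$s=N^{-14}$&error in empirical laws\\
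$K=N^{29}$&time scale&$L=N^{13}$&exponent in failure probabilities
\end{tabular}
\end{center}
We also put $B=5KL$. Note that $b$ and $e^z$ are $N^{o(1)}$, and that $T$ is as in Lemma \ref{lm:regular}.

The limiting laws of the messages \cite{Aldous,SS} have tail functions
\[
F_0(t)=\one_{t<0},\qquad F_{k+1}(t)=\exp\Big(-\int_{-t}^\infty F_k\Big).
\]
We need a quantitative form of their convergence, and a version of this recursion for finite $n$. Both are proved in Appendix \ref{app:de}. The \emph{tail} of a finite family of numbers is the function that maps $t$ to the fraction of members exceeding $t$.

\begin{lemma}\label{lm:F}
For all $k\ge0$ and $t\in\mathbb R$,
\[
F_k(t)\le Ce^{-t},\qquad 1-F_k(t)\le Ce^t,\qquad \int_t^\infty F_k\le C(1+|t|)F_k(t).
\]
For $k\ge1$, the function $F_k$ is $1$-Lipschitz. For $k\ge4$, we have $-F_k'(t)\ge ce^{-t}$ on $[0,\infty)$ and $\|F_k-F_{k-2}\|_\infty\le Ce^{-ck}$.
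\end{lemma}

\begin{proposition}\label{pr:de}
Fix $2\le k\le4K$, a set $Y$ of at most $2p$ rows, and a set $J$ of $p$ columns. The following hold with probability at least $1-e^{-L/4}$.
\begin{itemize}
\item[(a)] The values $Z^k_{\bj}(G-Y)$ lie in $[-B,B]$. Their tail is at most $F_k+s$, both over all columns and over $J$.
\item[(b)] For a fixed set $R\subset Y$ of $p$ rows, the tail of $\big(\min_j\{w_{ij}-Z^{k-1}_{\bj}(G-Y)\}\big)_{i\in R}$ is at least $F_k-s$.
\end{itemize}
The same is true with rows and columns exchanged. Moreover:
\begin{itemize}
\item[(c)] W.h.p.\ all messages in $G$ up to step $4K$ lie in $[-2b,2b]$.
\end{itemize}
\end{proposition}

We draw two consequences. The first says that deleting a few rows, however they are chosen, affects few values. For a set $Y$ of rows and any row $y$, let
\[
Z_y^k[Y]=\min_j\big\{w_{yj}-Z^{k-1}_{\bj}(G-Y-y)\big\},\qquad
\Exc_k(Y)=\big\{y:\ Z_y^k[Y]<Z_y^k-\eta\big\}.
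\]
By \eqref{eq:del}, $Z_y^k[Y]\le Z_y^k$.

\begin{lemma}[Stability]\label{lm:stable}
W.h.p., $|\Exc_k(Y)|\le\delta n/100$ for all $2\le k\le4K$ and all sets $Y$ of at most $h$ rows. The same is true for columns.
\end{lemma}

\begin{proof}
Split the rows outside $Y$ into groups $R$ of size $p$, leaving out fewer than $p$ rows. Apply Proposition \ref{pr:de}(b) with $Y\cup R$ as the deleted set. By \eqref{eq:del}, the tail of $(Z_y^k[Y])_y$ is at least $F_k-2s$. Since $h\log n=o(L)$, w.h.p.\ this holds for all $k$ and $Y$ at once. By (a), the tail of $(Z_y^k)_y$ is at most $F_k+s$.

After truncation to $[-b,b]$, the means of these two ordered families differ by at most $6bs$. The truncation affects a fraction $O(s)$ of the rows. Hence $|\Exc_k(Y)|=O(bsn/\eta)=o(\delta n)$.
\end{proof}

The second consequence links the values to the potentials. Define the \emph{level} of row $i$ at step $k$ as $Z_i^k-\max(u_i,z)$, and that of column $\bj$ as $Z^k_{\bj}-\max(v_j,z)$. Let $\alpha_k$ and $\beta_k$ be the $\delta n$-th largest row level and column level.

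\begin{lemma}[Balance]\label{lm:levels}
W.h.p., $\alpha_k,\beta_k\in[-2z,b]$ and $\alpha_k+\beta_{k-1}\ge-2\eta$ for all $K\le k\le4K$.
\end{lemma}

\begin{proof}
We have just seen that w.h.p.\ the tails of the row values and of the column values are within $2s$ of $F_k$, for all $2\le k\le4K$. With Lemmas \ref{lm:regular} and \ref{lm:F}, this gives the range $[-2z,b]$.

For the inequality, put $t=5z$. We look for many edges $\{i,\bj\}$ such that
\begin{equation}\label{eq:neutral}
Z_i^k\ge t,\qquad Z^{k-1}_{\bj}\ge t,\qquad w_{ij}\le2t+2\eta .
\end{equation}
Split the rows and the columns into fixed groups of size $p$. For a group $R$ of rows and a group $J$ of columns, set
\begin{align*}
R'&=\Big\{i\in R:\ \min_{\bj\notin J}\{w_{ij}-Z_{\bj}^{k-1}(G-R)\}>t,\quad Z_i^{k-2}(G-J)\le t+\eta\Big\},\\
J'&=\Big\{\bj\in J:\ \min_{i\notin R}\{w_{ij}-Z_i^{k-2}(G-J)\}>t,\quad Z_{\bj}^{k-1}(G-R)\le t+\eta\Big\}.
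\end{align*}
By Proposition \ref{pr:de} and Lemma \ref{lm:F}, except with probability $O(e^{-L/4})$,
\[
|R'|\ge p\big(F_k(t)-F_{k-2}(t+\eta)-2s\big)\ge cp\eta e^{-t},
\]
and likewise $|J'|\ge cp\eta e^{-t}$. The sets $R'$ and $J'$ do not depend on the weights in $R\times J$. So the number of edges of $R'\times J'$ with weight in $[2t+\eta,2t+2\eta]$ is binomial, with mean at least $cp^2\eta^3e^{-2t}/n\ge N^{80}$. Summing over $R$ and $J$, we find that w.h.p.\ there are at least $cn\eta^3e^{-2t}$ such edges for every $k$.

By \eqref{eq:del} and Proposition \ref{pr:de}(a), such an edge satisfies \eqref{eq:neutral} unless it is adjacent to another edge of $R\times J$ of weight at most $2B$. Over all $R,J$, the expected number of edges of weight at most $11z$ that have such a neighbor is $O(zpB)=o(\delta n)$. Since $\eta^3=N\delta$, w.h.p.\ more than $2\delta nb$ edges satisfy \eqref{eq:neutral}, for every $k$.

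W.h.p.\ no vertex meets more than $b$ edges of weight at most $11z$. Hence one of the edges in \eqref{eq:neutral} joins a row of level at most $\alpha_k$ to a column of level at most $\beta_{k-1}$. If $u_i\ge z$ and $v_j\ge z$, then
\[
\alpha_k+\beta_{k-1}\ge2t-u_i-v_j\ge2t-w_{ij}\ge-2\eta .
\]
Otherwise one of $\alpha_k,\beta_{k-1}$ is at least $4z$, and the other is at least $-2z$.
\end{proof}

\section{Second step: from typical messages to all messages.}\label{sec:step2}
Equation \eqref{eq:a} describes a game of the kind used by W\"astlund \cite{Wastlund}. The minimizer walks along arcs. At each vertex $j$ the maximizer may let her continue, or may escape through another row $y$. We show that every tree path offers a good escape.

The difficulty is that the message sent by $y$ depends on the edges through which the maximizer might escape. We deal with it by a second sample, as in \cite{VC}. The way this is combined with monotonicity is close in spirit to \cite{FKNP}.

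\begin{lemma}[Escapes]\label{lm:escape}
W.h.p.\ the following holds. Let $j_1,\dots,j_T$ be the vertices of any tree path, listed in either direction. Let $k$ be such that all $k_t=k-2t$, $1\le t\le T$, lie in $[K,4K]$, and let $\theta\in\eta\mathbb Z\cap[-2b,2b]$.
\begin{itemize}
\item[(a)] If at least $T/5$ indices $t$ satisfy $v_{j_t}\ge-z$ and $\alpha_{k_t}\ge\theta$, then some free arc $y\to j_t$ satisfies
\[
\mg y{\bj_t}{k_t}-w_{yj_t}+v_{j_t}\ge\theta-2\eta .
\]
\item[(b)] If at least $T/5$ indices $t$ satisfy $u_{j_t}\ge-z$ and $\beta_{k_t}\ge\theta$, then some free arc $j_t\to y$ satisfies
\[
\mg{\bar y}{j_t}{k_t}-w_{j_ty}+u_{j_t}\ge\theta-2\eta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a). The proof of (b) is the same with rows and columns exchanged. Condition on $\F$, and fix the path, $k$ and $\theta$; there are polynomially many choices. Call the free arcs $y\to j_t$ \emph{slots}. A slot is \emph{marked} if its variable $\xi$ from Lemma \ref{lm:free} is at most $\eta$. Marks are independent and have probability $q=1-e^{-\eta/n}$. The expected number of marks is at most $\eta T=h/N$, so there are at most $h/2$ of them except with probability $e^{-h/4}$.

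Let $\mathcal B$ be the event that $G$ satisfies the conclusion of Lemma \ref{lm:stable}, has at most $h/2$ marks, and violates (a) for the chosen data. It suffices to show that $\PP(\mathcal B\mid\F)\le2\cdot2^{-N/80}$.

\emph{A second instance.} For each slot, draw one value from the law of $\xi$ given $\xi\le\eta$, one value from the law of $\xi$ given $\xi>\eta$, and two independent marks. The first mark selects the value used in $G$. The second selects the value used in an instance $G'$, which agrees with $G$ outside the slots. Let $Y$ be the set of rows having a marked slot in $G$ or in $G'$. Then $G-Y=G'-Y$.

Call a slot $y\to j_t$ \emph{promising} if it is marked in exactly one instance, no other slot of row $y$ is marked in either instance, $v_{j_t}\ge-z$, and
\[
\min_{j\ne j_t}\big\{w_{yj}-Z_{\bj}^{k_t-1}(G-Y)\big\}\ge\theta-\eta+\max(u_y,z).
\]
Suppose that a promising slot is marked in $G$. By \eqref{eq:del}, the left side above is at most $\mg y{\bj_t}{k_t}$. Also
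\[
w_{yj_t}-v_{j_t}\le\max(u_y,-v_{j_t})+\eta\le\max(u_y,z)+\eta .
\]
So the conclusion of (a) holds, and $\mathcal B$ does not occur. Now, exchanging the two marks on any set of slots preserves the joint law and does not change the set of promising slots. Given this set, each of its members is therefore marked in $G$ with probability $1/2$, independently. It follows that
\begin{equation}\label{eq:swap}
\PP\big(\mathcal B\text{ occurs and at least }N/80\text{ slots are promising}\mid\F\big)\le2^{-N/80}.
\end{equation}

\emph{Promising slots are plentiful.} Condition on an instance $G\in\mathcal B$. The marks of $G'$ remain independent, with probability $q$. Call a slot $y\to j_t$ \emph{useful} if $v_{j_t}\ge-z$ and the level of $y$ at step $k_t$ in $G$ is at least $\theta$. At most $n+T$ pairs $(y,j_t)$ fail to be slots, so there are at least $\delta nT/10$ useful slots. The number of them marked in $G'$ is binomial, with mean
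\[
\mu\ge q\delta nT/10\ge N/20 .
\]
A useful slot $y\to j_t$ that is marked in $G'$ is promising unless one of the following occurs.
\begin{itemize}
\item Row $y$ has a mark in $G$, or a second mark in $G'$. The expected number of such slots is at most $qTh+\mu qT=o(\mu)$.
\item $y\in\Exc_{k_t}(Y)$. This event depends only on $Y\setminus\{y\}$, so it is independent of the mark of the slot. By stability, the expected number of such slots is at most $qT(\delta n/100+ne^{-h/4})\le\mu/9$.
\end{itemize}
By Markov's inequality, these exceptions number at most $\mu/2$ with probability at least $3/4$. By Chebyshev's inequality, at least $3\mu/4$ useful slots are marked in $G'$ with probability $1-o(1)$. So at least $\mu/4\ge N/80$ slots are promising with probability at least $1/2$. Together with \eqref{eq:swap}, this proves the bound on $\PP(\mathcal B\mid\F)$.
\end{proof}

\begin{theorem}\label{tm:defect}
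W.h.p., $\mathrm{def}_k\le8\eta$ for $k\in\{3K+1,3K+2\}$.
\end{theorem}

\begin{proof}
Put $\sigma=1/(Tb\log n)$. By Lemma \ref{lm:free}, w.h.p.\ no cycle of length at most $Tb$ has cost at most $\sigma$, and no simple path of length $Tb$ and cost at most $\sigma$ has $\log n$ or more free arcs. Assume this, together with the conclusions of Lemmas \ref{lm:regular}, \ref{lm:levels} and \ref{lm:escape}.

Let $\theta_0$ be a median of the numbers $\alpha_{k-2t}$, $1\le t\le K$. Round $\theta_0$ and $-\theta_0-2\eta$ down to multiples $\theta$ and $\bar\theta$ of $\eta$. Both lie in $[-2b,2b]$, and $\theta+\bar\theta\ge-4\eta$. At least half of the indices $t$ satisfy $\alpha_{k-2t}\ge\theta$. By Lemma \ref{lm:levels}, at least half satisfy $\beta_{k-1-2t}\ge\bar\theta$. It suffices to prove that, for every $i$,
\[
a_i^k\ge\theta-2\eta\qquad\text{and}\qquad\ba_i^{k-1}\ge\bar\theta-2\eta .
\]

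Suppose that $a_i^k<\theta-2\eta$. Let $i_0=i$, and for $1\le t\le K$ let $i_t$ attain the minimum in \eqref{eq:a} for $a_{i_{t-1}}^{k-2t+2}$. Then
\begin{equation}\label{eq:walk}
a_{i_{t-1}}^{k-2t+2}\ge r_{i_{t-1}i_t}+a_{i_t}^{k-2t}.
\end{equation}
At steps $0$ and $1$ we have $a_j\ge-u_j\ge-b$. By \eqref{eq:drift}, $a_j\ge-b$ at all steps. So the walk $(i_t)$ has cost at most $3b$.

Cut the walk into pieces of length $Tb$. At most $3b/\sigma=o(K/(Tb))$ of them have cost greater than $\sigma$. Each of the others is a simple path with fewer than $\log n$ free arcs. Now cut $\{1,\dots,K\}$ into windows of $T$ consecutive indices. In all but a fraction $o(1)$ of the windows, every arc $i_{t-1}\to i_t$ is a tree arc. In at least a third of the windows, at least $T/4$ indices satisfy $\alpha_{k-2t}\ge\theta$. Choose a window with both properties.

By Lemma \ref{lm:regular}, at least $T/5$ of these indices also satisfy $v_{i_t}\ge-z$. Lemma \ref{lm:escape}(a) then provides a free arc $y\to i_t$. We have $y\ne i_{t-1}$, because $i_{t-1}\to i_t$ is a tree arc. Hence \eqref{eq:a} and \eqref{eq:walk} give
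\[
a_i^k\ge a_{i_{t-1}}^{k-2t+2}\ge\mg y{\bi_t}{k-2t}-w_{yi_t}+v_{i_t}\ge\theta-2\eta,
\]
a contradiction. For $\ba$ we argue in the same way with \eqref{eq:abar} and Lemma \ref{lm:escape}(b); the walk then follows the arcs backwards.
\end{proof}

\section{Third step: putting things together.}\label{sec:step3}
\begin{proof}[Proof of Theorem \ref{tm:upper}]
Let $\lambda=1/(n\log n)$. Let $\mathcal C$ be the set of instances for which, after renaming the columns, there exist $u,v$ such that:
\begin{itemize}
\item[(i)] $|u_i|,|v_i|\le b+1$, $r_{ii}=0$, and $r_{ij}\ge\lambda$ for $i\ne j$;
\item[(ii)] all messages up to step $4K$ lie in $[-2b-1,2b+1]$;
\item[(iii)] $\mathrm{def}_k\le9\eta$ for $k\in\{3K+1,3K+2\}$.
\end{itemize}

\emph{BP converges quickly on $\mathcal C$.} By (i), the diagonal is the unique optimum, and it is contained in $\Knn^\flat$. By (ii), an edge of weight greater than $5b$ never attains the minimum in an update up to step $4K$. So until then the messages on $\Knn^\flat$ are the same as on $\Knn$. On either graph, (iii) and \eqref{eq:drift} show that for $l\ge n^{0.99}$ both $a_i^{l+1}+\ba_i^l$ and $a_i^l+\ba_i^{l+1}$ are at least
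\[
-9\eta+\lambda(l-3K-3).
\]
This is positive, because $\eta=n^{-3/280}$ and $3/280>0.01$. By \eqref{eq:decision}, all decisions at step $l$ are correct.

\emph{$\mathcal C$ is likely for exponential weights.} Let $w^-$ be obtained from $w$ by subtracting $\lambda$ from the weights of $\pi^*$. All weights exceed $\lambda$ with probability $e^{-n\lambda}\to1$, and then $w^-$ is nonnegative. The potentials $(u-\lambda,v)$ satisfy (i) for $w^-$ w.h.p., by Lemma \ref{lm:regular}. Since $K\lambda=o(\eta)$, properties (ii) and (iii) pass from $w$ to $w^-$, by \eqref{eq:lip}, Proposition \ref{pr:de}(c) and Theorem \ref{tm:defect}. So $w^-\in\mathcal C$ w.h.p.

The map $w\mapsto w^-$ is a translation on each set of instances with a given optimum. It preserves the optimum, so it is injective, and it increases the probability density. Therefore
\[
\PP(w\in\mathcal C)\ge\PP(w^-\in\mathcal C,\ \min w>\lambda)\longrightarrow1 .
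\]

\emph{General weights.} An edge of weight at least $5b$ satisfies the inequality in (i) automatically. As we have seen, it has no effect on (ii) and (iii). So $\mathcal C$ depends only on the truncated weights $\min(w_{ij},5b)$. Under assumption A, the rescaled density is $(1+O(b/n))/n$ on $[0,5b]$, and so is the exponential density. The squared Hellinger distance between the two laws of a truncated weight is therefore $O(b^3/n^3)$. For the whole array it is $O(b^3/n)$, which tends to $0$. Hence $\PP(\mathcal C)\to1$ under assumption A.
\end{proof}

\section{The lower bound.}\label{sec:lower}
The idea is that instances solved quickly by BP cannot be close to each other unless they have the same optimum. This leaves room to expand the set of such instances, so its probability must be small.

Write $k=k_n$ and choose $\omega\to\infty$ with $\omega^3(k+1)\log n=o(\sqrt n)$. In this section,
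\[
m=4k+4,\qquad\lambda=\omega/n,\qquad g=1/(\omega\sqrt n).
\]
For a simple path $P=(x_0,y_1,x_1,\dots,y_m,x_m)$ in $\Knn$, where the $x_t$ are rows, define
\[
D_P(w)=\sum_{t=1}^m\big(w(x_{t-1},y_t)-w(x_t,y_t)\big)+\mg{x_m}{y_m}{k+1}-\mg{x_0}{y_1}{k+1}.
\]
Reversing $P$ changes the sign of $D_P$. If $y_t=\pi^*(x_t)$ for $1\le t\le m$, we say that $P$ is \emph{alternating}, and we identify it with the directed path $x_0\to\dots\to x_m$.

\begin{lemma}\label{lm:rigid}
Let $w,w'$ be instances with $\tau\le k$ and $\|w-w'\|_\infty\le\lambda$. If $P$ is alternating for $w$ and its reverse is alternating for $w'$, then $|D_P(w)|\le3m\lambda$.
\end{lemma}

\begin{proof}
Consider $w$. All decisions from step $k$ on are correct. So for $l\ge k$ the maxima in \eqref{eq:a} and \eqref{eq:abar} are attained on the matching, which gives
\[
a_i^{l+2}\le r_{ij}+a_j^l,\qquad\ba_j^{l+2}\le r_{ij}+\ba_i^l\qquad(i\ne j).
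\]
Also $\mg{x_0}{y_1}{k+1}=u_{x_0}-\ba_{x_0}^k$. Applying the first inequality along the second half of $P$, and the second inequality along its first half, we get
\[
D_P(w)=\mathrm{cost}(P)+a^{k+1}_{x_m}+\ba^k_{x_0}\ge a^{k+1+m}_{x_{m/2}}+\ba^{k+m}_{x_{m/2}}\ge0,
\]
where the last step is \eqref{eq:decision}. The same argument for the reversed path gives $D_P(w')\le0$. Finally, $|D_P(w)-D_P(w')|\le(2m+2k+2)\lambda$ by \eqref{eq:lip}.
\end{proof}

Let $\rho(i)$ be the least cost of a cycle through $i$. It is the increase in the optimal weight when the edge $\{i,\pi^*(i)\}$ is forbidden. Let $\rho_*=\min_i\rho(i)$. We use the isolation argument of \cite{BV}. Given all other weights, the event that a given edge $\{i,\bj\}$ is in $\pi^*$ with $\rho(i)\le\sigma$ confines its weight to an interval of length $\sigma$. Summing over the edges,
\begin{equation}\label{eq:iso}
\EE\,\#\{i:\rho(i)\le\sigma\}\le n\sigma .
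\end{equation}
We now show that paths as in Lemma \ref{lm:rigid} are rare. Put
\[
\Gamma(w)=\one\{\rho_*>g\}\sum_P\frac{\one\{|D_P(w)|\le3m\lambda\}}{\rho(x_0)},
\]
where the sum is over the tree paths of length $m$.

\begin{lemma}\label{lm:gamma}
$\EE\Gamma\le Cm\lambda n\log n/g$.
\end{lemma}

\begin{proof}
Fix a simple path $P$ in $\Knn$, and let $\chi$ be the indicator vector of the $m$ edges $\{x_t,y_t\}$. Let $\phi_g(w)$ be $1/\rho(x_0)$ if $P$ is an alternating tree path and $\rho_*>g$, and $0$ otherwise.

Suppose that $\phi_g(w)>0$ and $0\le t\le g/(2m)$. Passing to $w+t\chi$ lowers the value of each arc into $x_1,\dots,x_m$ by $t$. So the optimum is unchanged, $\rho_*$ remains above $g/2$, and $\rho(x_0)$ does not increase. The shortest path from $x_0$ to the root is lowered by $mt$, the largest possible amount, so $P$ remains a tree path. Thus $\phi_g(w)\le\phi_{g/2}(w+t\chi)$. The probability densities at $w$ and $w+t\chi$ differ by a factor at most $2$.

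By \eqref{eq:lip}, for any $w'$ the function $t\mapsto D_P(w'-t\chi)$ increases at rate at least $m-2(k+1)=m/2$. So it lies in $[-3m\lambda,3m\lambda]$ on a set of measure at most $12\lambda$. Substituting $w'=w+t\chi$ and averaging over $t\in[0,g/(2m)]$, we obtain
\[
\EE\big[\phi_g\,\one\{|D_P|\le3m\lambda\}\big]\le\frac{48m\lambda}g\,\EE\phi_{g/2}.
\]
Now sum over $P$. Each row starts at most one tree path of length $m$. By \eqref{eq:iso} on dyadic scales, $\EE\sum_i\one\{\rho(i)>g/2\}/\rho(i)\le Cn\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lower}]
Each of the following holds w.h.p.
\begin{itemize}
\item[(i)] $\rho_*>g$. Cycles of cost at most $g$ and length at most $\sqrt n$ are excluded by Lemma \ref{lm:free}. Longer ones are excluded by \eqref{eq:iso} and Markov's inequality.
\item[(ii)] A cycle of length $\ell$ and cost at most $2\lambda\ell$ has at most $\ell/(2m)$ free arcs. By Lemma \ref{lm:free}, the expected number of counterexamples is at most
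\[
\sum_{q\ge1}\binom{2qm}q\frac{(4\lambda qm)^q}{q!}\le\sum_{q\ge1}(8e^2\lambda m^2)^q=o(1).
\]
\item[(iii)] $\Gamma<1/(4\lambda)$. By Lemma \ref{lm:gamma}, this fails with probability $O(m\omega^3\log n/\sqrt n)$.
\item[(iv)] At least $n/2$ edges of $\pi^*$ have weight less than $\sqrt\omega$. This follows from Markov's inequality, since the expected weight of $\pi^*$ is at most $\zeta(2)n$ \cite{LW,NPS}.
\end{itemize}
Let $\mathcal G$ be the set of instances that satisfy (i)--(iv) and $\tau\le k$. We must show that $\PP(\mathcal G)\to0$.

We claim that any $w,w'\in\mathcal G$ with $\|w-w'\|_\infty\le\lambda$ have the same optimum. If not, take a cycle of the symmetric difference of the two optima, with $\ell$ rows. Switching along it does not increase the weight under $w'$, so its cost under $w$ is at most $2\lambda\ell$. By (ii), at least $\ell/2$ of its rows start a tree path of length $m$ contained in the cycle. Each of these paths satisfies the hypothesis of Lemma \ref{lm:rigid}, and has $\rho(x_0)\le2\lambda\ell$. Hence $\Gamma(w)\ge1/(4\lambda)$, which contradicts (iii).

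Let $\Psi$ be the map that increases each weight $w_e$, $e\in\pi^*(w)$, by $\lambda\min(w_e/\sqrt\omega,1)$. It is injective on the instances with a given optimum. If $\Psi(w)=\Psi(w')$ then $\|w-w'\|_\infty\le\lambda$. So, by the claim, $\Psi$ is injective on $\mathcal G$. By (iv), its Jacobian on $\mathcal G$ is at least $(1+\lambda/\sqrt\omega)^{n/2}\ge e^{\sqrt\omega/4}$. It multiplies the probability density by at least $e^{-\lambda}$. Therefore
\[
1\ge\PP(\Psi(\mathcal G))\ge e^{\sqrt\omega/4-\lambda}\,\PP(\mathcal G).\qedhere
\]
\end{proof}

\begin{remark}\label{rm:init}
This proof works for any initial messages that do not depend on the weights. Initial messages that depend on the weights can make BP much slower.

Indeed, let $\omega\to\infty$ with $\omega\le\log n$. The map $\Psi$ preserves the optimum, and hence is injective, on the instances in which every cycle of length $\ell$ costs more than $\lambda\ell$. By the computation above, these instances have probability $o(1)$. So w.h.p.\ raising the weights of $\pi^*$ by a suitable common amount, at most $\lambda$, creates a second optimum $\pi'$. The new instance has optimal potentials of size $O(\log^2n)$, since shortest-path distances move by at most $n\lambda$.

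Let each vertex initially send its potential plus $1$ along $\pi'$, and its potential minus $1$ along its other edges. In the new instance, the reduced messages relative to $\pi'$ are at least $1$ at steps $0$ and $1$, and hence at all steps by \eqref{eq:drift}. By \eqref{eq:lip} and \eqref{eq:decision}, BP on the original instance then outputs $\pi'\ne\pi^*$ at every step $k<n/\omega-1$.
\end{remark}

\section{Conclusion.}
With high probability, BP finds the optimal assignment within $n^{0.99}$ iterations, and for exponential weights it needs $n^{1/2-o(1)}$ of them. On the light edges, the exact computation takes time linear in the input.

The exponent of the convergence time remains open. By Section \ref{sec:step3}, a defect $\eta$ is absorbed in about $\eta n$ further steps. We expect the defect to behave like $1/k$, up to logarithms, as long as $k\le\sqrt n$. This would give $\tau=n^{1/2+o(1)}$. The main obstacle to a proof along our lines is Lemma \ref{lm:stable}, which would be needed for $k$ close to $\sqrt n$ and with precision close to $n^{-1/2}$. One would also need escapes at the rate $\eta$ per step, instead of the rate $\eta\delta$ obtained here.

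\begin{thebibliography}{99}\small
\bibitem{Aldous} D. Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001), 381--418.
\bibitem{BBCZ} M. Bayati, C. Borgs, J. Chayes and R. Zecchina, Belief propagation for weighted $b$-matchings on arbitrary graphs and its relation to linear programs with integer solutions, \emph{SIAM J. Discrete Math.} 25 (2011).
\bibitem{BSS} M. Bayati, D. Shah and M. Sharma, Max-product for maximum weight matching: convergence, correctness, and LP duality, \emph{IEEE Trans. Inform. Theory} 54 (2008), 1241--1251.
\bibitem{BV} R. Beier and B. V\"ocking, Typical properties of winners and losers in discrete optimization, \emph{SIAM J. Comput.} 35 (2006).
\bibitem{BCMR} T. Brunsch, K. Cornelissen, B. Manthey and H. R\"oglin, Smoothed analysis of belief propagation for minimum-cost flow and matching, arXiv:1211.3299.
\bibitem{Chen} L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg and S. Sachdeva, Maximum flow and minimum-cost flow in almost-linear time, \emph{Proc. FOCS} 2022.
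\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998).
\bibitem{DFM} M. Dyer, A. Frieze and C. McDiarmid, On linear programs with random costs, \emph{Math. Programming} 35 (1986).
\bibitem{EK} J. Edmonds and R. Karp, Theoretical improvements in algorithmic efficiency for network flow problems, \emph{J. ACM} 19 (1972).
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).
\bibitem{Holldack} M. Holldack, Max-product for maximum weight matching -- revisited, arXiv:1805.06282.
\bibitem{Karp} R. Karp, An algorithm to solve the $m\times n$ assignment problem in expected time $O(mn\log n)$, \emph{Networks} 10 (1980).
\bibitem{LW} S. Linusson and J. W\"astlund, A proof of Parisi's conjecture on the random assignment problem, \emph{Probab. Theory Related Fields} 128 (2004).
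\bibitem{MP} M. M\'ezard and G. Parisi, On the solution of the random link matching problems, \emph{J. Physique} 48 (1987), 1451--1459.
\bibitem{Mordant} G. Mordant, A central limit theorem for the random assignment problem, arXiv:2608.05123.
\bibitem{NPS} C. Nair, B. Prabhakar and M. Sharma, Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures, \emph{Random Structures Algorithms} 27 (2005).
\bibitem{SS} J. Salez and D. Shah, Belief propagation: an asymptotically optimal algorithm for the random assignment problem, \emph{Math. Oper. Res.} 34 (2009); arXiv:0902.0585.
\bibitem{SMW} S. Sanghavi, D. Malioutov and A. Willsky, Belief propagation and LP relaxation for weighted matching in general graphs, \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{SSW} J. Schwartz, A. Steger and A. Wei{\ss}l, Fast algorithms for weighted bipartite matching, \emph{Proc. WEA} 2005.
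\bibitem{VC} V. Vapnik and A. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971).
\bibitem{Wastlund} J. W\"astlund, Replica symmetry of the minimum matching, \emph{Ann. of Math.} 175 (2012).
\end{thebibliography}

\appendix
\section{Proof of the Lemmas in Section \ref{sec:prelim}.}\label{app:dual}

\begin{proof}[Proof of Lemma \ref{lm:free}]
Use the normalization $u_1=0$ and fix a tree $f$. The $2n-1$ edges $\{i,\bi\}$ and $\{i,\overline{f(i)}\}$ form a spanning tree of $\Knn$. So their weights are related to $(u,v)$ by a linear map of determinant $\pm1$. Up to a null set, the diagonal is optimal with shortest-path tree $f$ exactly when $w_{ij}>u_i+v_j$ on all free arcs. This is a product condition, which proves the first assertion.

In particular, given $\F$, the reduced costs of the free arcs are independent with density at most $1/n$. Any $q$ of them have sum at most $\sigma$ with probability at most $(\sigma/n)^q/q!$. A cycle is determined by the heads of its free arcs and the numbers of arcs between successive heads, which leaves at most $n^q\binom\ell q$ choices. A path is determined by its first vertex and by the positions and heads of its free arcs.
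\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:regular}]
Integrating out the free weights shows that $(f,u,v)$ has density
\[
n!\,n^{-(2n-1)}\exp\Big(-\frac1n\sum_{i,j}(u_i+v_j)^+\Big)
\]
on the set where $u_i+v_i>0$ and $u_i+v_{f(i)}>0$ for all $i$.

\emph{Gaps.} Place column $\bj$ at the point $v_j$ and row $i$ at the point $-u_i$, and list the $2n$ vertices in decreasing order. Then $u_i+v_j>0$ means that $\bj$ precedes $i$. In particular each row comes after its own column. Let $C_l$ be the number of columns among the first $l$ vertices, and $R_l$ the number of rows among the last $2n-l$. Then $C_l\ge l/2$ and $R_l\ge(2n-l)/2$.

The sum in the exponent equals $\sum_lC_lR_l\,g_l$, where $g_l$ is the $l$-th gap between consecutive points. So, given the order and $f$, the gaps are independent exponentials, with means
\[
\frac n{C_lR_l}\le\frac2l+\frac2{2n-l}.
\]
By Markov's inequality, w.h.p.\ all points lie in $[-b,b]$, and the points with positions between $n/b^4$ and $2n-n/b^4$ lie in $[-z,z]$. This proves the first assertion.

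\emph{A simpler law.} Let $\kappa_i$ be the number of columns before row $i$, and $D_j$ the number of rows before the $j$-th column of the list. We have
\[
\prod_{l<2n}C_l=\frac{n!}n\prod_i\kappa_i,\qquad\prod_{l<2n}R_l=\frac{n!}n\prod_j(n-D_j).
\]
Integrating over the gaps, we find that each admissible order and tree has probability
\begin{equation}\label{eq:order}
\frac{n^2}{n!\,\prod_i\kappa_i\,\prod_j(n-D_j)} .
\end{equation}
Define a law $\mathbb Q$ as follows. Let $(D_j)$ be the Markov chain with $D_1=0$ and
\[
\mathbb Q(D_{j+1}\ge d+a\mid D_j=d)=\binom{n-d-a}{n-j}\Big/\binom{n-d}{n-j}\le\Big(\frac jn\Big)^a .
\]
Its transition probabilities are $\binom{n-1-d'}{n-j-1}/\binom{n-d}{n-j}$. Their product telescopes, so a trajectory has probability $\prod_j(j-D_j)/(n-D_j)$. Given $(D_j)$, choose the order uniformly among the $n!\prod_j(j-D_j)$ orders in which each row follows its own column. Finally, choose the $f(i)$, $i\ne1$, independently, each uniformly among the $\kappa_i$ columns that precede $i$. Comparison with \eqref{eq:order} gives $\PP\le n^2\mathbb Q$. So we may ignore any event of $\mathbb Q$-probability $o(n^{-2})$.

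\emph{Ranks.} For $\kappa\le n/4$, the bound on the increments gives
\[
\EE_{\mathbb Q}\,2^{D_{\kappa+1}}\le(1+2\kappa/n)^\kappa\le e^{2\kappa^2/n}.
\]
We may therefore assume that $D_{\kappa+1}\le3\kappa^2/n+b$ for all such $\kappa$. Let $\rk(i)$ be the position of $i$ among the rows of the list. Since $\rk(i)\le D_{\kappa_i+1}$ when $\kappa_i\le n/4$, we get
\[
\kappa_i\ge\tfrac14\sqrt{n\rk(i)}\qquad\text{whenever }\rk(i)\ge2b .
\]

Call the step $i\to j=f(i)$ a \emph{slip} if $\rk(j)\le\kappa_i/b$, or if $\bj$ is among the last $\kappa_i/b$ columns that precede $i$. Under $\mathbb Q$, given the order, a step from a vertex not yet visited is a slip with probability at most $2/b$, whatever the earlier steps. By Chernoff's bound, we may assume that each tree path with $T$ vertices has at most $4T/b$ slips.

A step that starts from a row of rank at least $2b$ and is not a slip satisfies
\[
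\log\frac n{\rk(j)}\le\frac12\log\frac n{\rk(i)}+\log(4b).
\]
After $t_0=\lceil\log_2\log n\rceil$ consecutive such steps, the rank is at least $n/(44b^2)$. One more such step leads to a vertex $j$ such that $\rk(j)\ge n/b^4$ and at least $n/b^4$ columns follow $\bj$. For this vertex, $u_j\ge-z$ and $v_j\ge-z$. Hence a tree path with $T$ vertices has at most $(t_0+1)(4T/b+2b+1)=o(T)$ vertices that violate one of these inequalities.
\end{proof}

\section{Proof of Lemma \ref{lm:F} and Proposition \ref{pr:de}.}\label{app:de}

\begin{proof}[Proof of Lemma \ref{lm:F}]
We have $F_1(t)=e^{-t^+}$, and the claims for $k\le1$ are immediate. Let $F^*(t)=1/(1+e^t)$. For $k\ge2$ we follow \cite{SS} and write $F_k(t)=F^*(t-\sigma_k(t))$. The function $F_2$ equals $\exp(-e^t)$ for $t\le0$ and $e^{-1-t}$ for $t\ge0$, so $\sigma_2$ is bounded. The recursion says that
\[
\int_{-t}^\infty F^*\big(t'-\sigma_k(t')\big)\,dt'=\int_{-t}^\infty F^*\big(t'+\sigma_{k+1}(t)\big)\,dt' .
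\]
By the mean value theorem, $-\sigma_{k+1}(t)$ is a weighted average of $\sigma_k$ over $[-t,\infty)$. So the $\sigma_k$ are uniformly bounded, and the weights are within constant factors of the logistic density restricted to $[-t,\infty)$. Boundedness gives the three displayed inequalities. The remaining bounds on derivatives follow from $F_k'(t)=-F_k(t)F_{k-1}(-t)$.

For $t\ge0$, the normalized weights dominate $c$ times Lebesgue measure on $[0,1]$. So the oscillation of $\sigma_{k+1}$ on $[0,\infty)$ is at most $(1-c)\operatorname{osc}\sigma_k$. For every $t$, the normalized weights give mass at least $c$ to $[0,\infty)$. Hence $\operatorname{osc}\sigma_{k+2}\le(1-c^2)\operatorname{osc}\sigma_k$. Since $\sigma_{k+2}$ takes values between $\inf\sigma_k$ and $\sup\sigma_k$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:de}]
Put $\varepsilon=N^{-86}$, so that $p\varepsilon^2=L$. Put $\Delta=C_0bN^{-44}$, where $C_0$ is a large constant. Let $G_d$ be a random instance with $n-d$ rows and $n$ columns. Let $\mathcal E(k,d)$ be the event that the column values $Z_{\bj}^k(G_d)$ lie in $[-B,B]$ and that their tail is at most $F_k(t-k\Delta)+4\varepsilon$ for all $t$. We prove by induction that
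\begin{equation}\label{eq:claim}
\PP\big(\mathcal E(k,d)^c\big)\le(k+1)e^{-L/3}\qquad\text{for }k\le4K,\quad d\le(5K-k)pL .
\end{equation}
Except with probability $e^{-L/2}$, every vertex meets two edges of weight at most $L$. In that case all messages and values at step $k$ lie in $[-kL,kL]\subset[-B,B]$. So only the tail bound needs proof. It is trivial for $k=0$. We now pass from $k$ to $k+2$, and treat $k=1$ afterwards.

\emph{A new row.} Suppose that an instance satisfies $\mathcal E(k,\cdot)$. Let $X=\min_j\{\xi_j-Z_{\bj}^k\}$, where the $\xi_j$ are fresh exponential weights. For $t\le B$,
\begin{equation}\label{eq:probe}
\PP(X>t)=\exp\Big(-\frac1n\sum_j(t+Z_{\bj}^k)^+\Big)\ge e^{-8\varepsilon B}F_{k+1}(t+k\Delta).
\end{equation}
Let $X'$ be a variable with values in $[-\infty,B]$ whose tail function on $(-\infty,B)$ is the right side of \eqref{eq:probe}.

\emph{Deleting the neighbors of a sample.} Choose a uniformly random set $J$ of $p$ columns of $G_d$. Reveal the edges at $J$ of weight at most $L$, together with their weights. Let $Y$ be the set of rows that they meet. Then $|Y|\le2pL$ except with probability $e^{-pL/3}$.

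Subtract $L$ from the unrevealed weights at $J$, and write $\tilde w$ for the resulting weights. By lack of memory, all unrevealed $\tilde w_{ij}$ are independent exponentials of mean $n$. In particular, the rows outside $Y$ form an instance $\tilde G$ with the law of $G_{d+|Y|}$. By induction on the step, the messages of rows are at least as large in $G_d-Y$ as in $\tilde G$, and those of a column $\bj$ are larger by at most $L\one_{\bj\in J}$. Hence
\[
Z^k_{\bj}(G_d-Y)\le Z^k_{\bj}(\tilde G)+L\one_{\bj\in J}.
\]
Let $y$ be a row with exactly one revealed edge, say to $\bj$. By \eqref{eq:del},
\[
\mg y\bj{k+1}_{G_d}\ge X_y:=\min_{j'\ne j}\big\{\tilde w_{yj'}-Z^k_{\bj'}(\tilde G)\big\}.
\]
Given the revealed edges and $\tilde G$, the $X_y$ are independent. If $\tilde G$ satisfies $\mathcal E(k,d+|Y|)$, then each of them dominates $X'$ stochastically. So we can construct i.i.d.\ copies $X'_y$ of $X'$, one for each row and independent of the revealed edges, such that $X_y\ge X_y'$ on that event.

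\emph{Counting.} Fix $|t|\le b$. Say that $y$ \emph{hits} $\bj\in J$ if $\{y,\bj\}$ is its only revealed edge and $w_{yj}-X'_y\le t$. On the event above, a column that is hit has $Z_{\bj}^{k+2}(G_d)\le t$. Rows act independently and each hits at most one column. A given row hits a given column with probability
\[
q\ge\frac1n\,e^{-pL/n-8\varepsilon B}\int_0^LF_{k+1}(t'-t+k\Delta)\,dt' .
\]
Write $I(t)=\int_t^\infty F_{k+1}$. The quantities $d/n$, $pL/n$ and $\varepsilon B$ are all $O(N^{-44})$. By Lemma \ref{lm:F}, $\log I$ has slope at most $-c/b$ on $[-2b,2b]$. So, if $C_0$ is large enough,
\[
(n-d)q\ge I\big(-t+(k+1)\Delta\big)-Ce^{-L/2}.
\]
A given column is therefore not hit with probability at most $F_{k+2}(t-(k+2)\Delta)+\varepsilon/2$.

The indicators of the columns that are not hit are negatively associated, so Hoeffding's inequality applies to them \cite{DR}. Their average exceeds its mean by $\varepsilon$ with probability at most $e^{-2L}$. By Hoeffding's inequality for sampling without replacement, the tail at $t$ over all columns exceeds the tail over $J$ by $\varepsilon$ with probability at most $e^{-2L}$.

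Take a union bound over $t\in\varepsilon\mathbb Z\cap[-b,b]$. By monotonicity and Lemma \ref{lm:F}, extending the bound to all real $t$ costs at most a further $\varepsilon$. The total additive error is at most $4\varepsilon$, and the new failure probabilities sum to less than $e^{-L/3}$. This proves \eqref{eq:claim} for $k+2$. The case $k=1$ is the same count, with $X'_y=0$ and with $F_0$ in place of $F_{k+1}(\cdot+k\Delta)$.

\emph{Conclusion.} We have $4K\Delta+\varepsilon B=o(s)$. So \eqref{eq:claim} gives (a) for the set of all columns. For a fixed set $J$, we use in addition the exchangeability of the columns and the sampling inequality on the same grid.

In (b), the variables are i.i.d.\ given $G-Y$. On the event $\mathcal E(k-1,|Y|)$, their tail function is at least $F_k-s/2$ by \eqref{eq:probe}. The Dvoretzky--Kiefer--Wolfowitz inequality then gives (b).

For (c), carry out the construction above with $d=0$ and $J=\{\bj\}$. The number of rows $y$ with $w_{yj}\le b$ and $X_y'\ge-b$ is binomial, with mean at least $b/2$. So it is at least two, except with probability $e^{-b/4}$. In that case every message sent by $\bj$ at the step considered is at most $2b$. A union bound over all vertices and all steps up to $4K$ gives the upper bound in (c). The lower bound follows from the update rule, because the weights are nonnegative.
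\end{proof}

\end{document}
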